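\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ran}{\mathcal R}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title[Sublinear vertex reinforced random walks on $\Z^d$]{Condensation and a shape theorem for sublinear vertex reinforced random walks on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60G50, 60J10}
\keywords{reinforced random walk, stochastic approximation, phase transition, moving planes}

\begin{abstract}
We study one or several random walks on $\Z^d$ that jump to a neighbouring vertex with probability proportional to the power $\alpha\in(0,1)$ of its weight, which grows by one at each visit. We show that a phase transition occurs at $\alpha=1/2$ in every dimension. If $\alpha\le 1/2$, the largest proportion of time spent at a vertex tends to zero almost surely. If $\alpha>1/2$, then with positive probability every walk spends a positive proportion of its time at every vertex of $\Z^d$. On this event the occupation measures approach the equilibria of a mean vector field, their tails are doubly exponential, and the range at time $n$ is, up to a bounded error, the $\ell^1$ ball of radius $\log\log n/\log\frac{\alpha}{1-\alpha}$. We also show that for $\alpha>1/2$ a single walk almost surely visits at most $n^{1-1/(2\alpha)+o(1)}$ vertices in $n$ steps, and so is subdiffusive in every dimension. The proofs combine a stochastic approximation controlled by effective resistances, a Lyapunov function and the method of moving planes.
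\end{abstract}

\maketitle

\section{Introduction}

Let $W^1,\dots,W^m$ be $m\ge1$ nearest neighbour walks on $\Z^d$, $d\ge1$, all started at the origin. They move in turn: between times $n$ and $n+1$ the walk with index $i_n\equiv n+1 \pmod m$ jumps from its position $Y_n$ to a neighbour $Y_n'$. Fix $\alpha\in(0,1)$, constants $0<a\le b$ and initial weights $Z_0(x)\in[a,b]$. Put
\[
 L^i_n(x)=\#\{k<n: i_k=i,\ Y'_k=x\},\qquad L_n=\sum_{i=1}^m L_n^i,\qquad Z_n=Z_0+L_n .
\]
With $(\F_n)$ the natural filtration, the transition probabilities are
\begin{equation}\label{eq:model}
 \Prb(Y_n'=y\mid\F_n)=\Ind\{y\sim Y_n\}\frac{w_n(y)}{N_n(Y_n)},
 \qquad w_n=Z_n^\alpha,\quad N_n(x)=\sum_{y\sim x}w_n(y).
\end{equation}
For $m=1$ this is the vertex reinforced random walk with polynomial weight. For $m\geq2$ the walks attract each other through their common history. We are interested in the occupation measures $X_n=L_n/n$ and $X^i_n=mL^i_n/n$, and in the range $\Ran_n=\{x:L_n(x)>0\}$.

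If the weights are frozen at a probability vector $v$, a walk becomes a reversible Markov chain with invariant law $\pi(v)$, where
\begin{equation}\label{eq:pi}
 \pi(v)(x)=\frac{v(x)^\alpha\sum_{y\sim x}v(y)^\alpha}{H(v)},\qquad
 H(v)=\sum_x\sum_{y\sim x}v(x)^\alpha v(y)^\alpha ,
\end{equation}
provided $0<H(v)<\infty$. One therefore expects $X_n$ to follow the vector field $F(v)=-v+\pi(v)$.

On finite graphs this expectation underlies the work of Pemantle \cite{P92} and Bena\"im \cite{B97}. Pires, Prado and Rosales \cite{PPR} carried it out for several walks with exponential interaction on a complete graph, and Prado and Rosales \cite{PR25,PR26} have extended the approach to other finite geometries. On infinite graphs, most results concern reinforcement that confines the walk to a finite set. For $\alpha=1$ this happens almost surely on $\Z$ \cite{PV99,T04}, and with positive probability on large classes of graphs \cite{V01,BT11}. See \cite{BRS13,CT17} for superlinear weights and \cite{BSS14} for nearly linear ones.

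The case $\alpha<1$ is different. Volkov \cite{V06} showed that on $\Z$ the walk cannot be confined. Recurrence on $\Z$ for $\alpha<1/2$ was proved by Chen and Kozma \cite{CK14} and by Singh \cite{S14}, after a zero--one law of Schapira \cite{Sch12}. Koo and Ju \cite{KJ26} study a condensation transition on regular trees. The exponent $1/2$ and the idea of condensation thus appear in earlier work. As far as we know, however, no published theorem describes the walk on $\Z^d$ for $d\ge2$ and $0<\alpha<1$.

This article takes the approach of \cite{PPR}, a stochastic approximation together with a Lyapunov function, to the infinite lattice. Three difficulties arise. First, the walks reach every vertex, and must not start new clusters near the edge of the range. We exclude this by showing that steepness of the weight profile propagates outward. The martingale used here is of the kind employed on $\Z$ in \cite{T04,BSS14,S14}. Second, no mixing estimate is available for the frozen chains. We solve the Poisson equation with electrical potentials, which bounds the error by an effective resistance. See \cite{PR26} for the Poisson equation in the uniformly ergodic case, and \cite{ABGK} for potentials in changing networks. Third, the Lyapunov function $H$, known from \cite{P92,BRS13}, is translation invariant and does not prevent the occupation measure from drifting away. We fix its position by moving planes. This method locates blow-up sets of parabolic equations \cite{FM85}, and has been applied to equations with decaying perturbations \cite{FP11}.

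\section{Statement of the results}

\subsection{Main results}
We write $|x|$ for the $\ell^1$ norm and $B(z,r)=\{x:|x-z|\le r\}$. Throughout,
\[
 \beta=\frac{\alpha}{1-\alpha},
\]
so that $\beta>1$ exactly when $\alpha>1/2$.

\begin{theorem}\label{th:main}
Let $1/2<\alpha<1$ and $r_n=\log\log n/\log\beta$. There are positive constants $p,c,C,n_0$, depending only on $\alpha,d,m,a,b$, such that with probability at least $p$ the following statements all hold.
\begin{enumerate}[(i)]
\item For all $n\ge n_0$,
\[
 B(0,r_n-C)\subset\Ran_n\subset B(0,r_n+C).
\]
\item For all $n\ge n_0$,
\[
 X_n(x)\le Ce^{-c\beta^{|x|}}\ \text{ for all }x,\qquad
 X_n(x)\ge e^{-C\beta^{|x|}}\ \text{ for }|x|\le r_n-C.
\]
\item $\|F(X_n)\|_1\to0$, and $\|X_n^i-X_n\|_1\to0$ for each $i$.
\end{enumerate}
\end{theorem}

On this event the walks are positive recurrent, in the sense that $\liminf_n X^i_n(x)>0$ for every $i$ and every $x\in\Z^d$. The sequence $(X_n)$ is relatively compact in $\ell^1$, and each of its limit points is a strictly positive probability vector solving
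\[
 H(v)\,v(x)^{1-\alpha}=\sum_{y\sim x}v(y)^\alpha,\qquad x\in\Z^d.
\]
The condition on $\alpha$ is sharp.

\begin{theorem}\label{th:sub}
If $0<\alpha\le1/2$, then $\max_x X_n(x)\to0$ almost surely.
\end{theorem}

The last result applies to almost every trajectory above the threshold.

\begin{theorem}\label{th:as}
If $1/2<\alpha<1$ and $m=1$, then almost surely
\[
 \max_{k\le n}|W^1_k|\le|\Ran_n|\le n^{1-\frac1{2\alpha}+o(1)}.
\]
\end{theorem}

\subsection{An example, and what is not proved}
Take one walk with $\alpha=2/3$, so that $\beta=2$. However large the dimension and the initial weights, the walk almost surely visits at most $n^{1/4+o(1)}$ vertices in $n$ steps. With positive probability it is positive recurrent, and its range is an $\ell^1$ ball of radius $\log_2\log n$ up to a bounded number of layers.

We expect the behaviour in Theorem~\ref{th:main} to be almost sure, with random constants, but we do not prove this. Nor do we prove that $(X_n)$ has only one limit point.

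\section{Martingale estimates}

In this section $\alpha\in(0,1)$ is arbitrary, and constants depend only on $\alpha,d,m,a,b$. Put $U_n=Z_n^{1-\alpha}$, so that $w_n=U_n^\beta$. For $s\le t$ define two weighted counts of the departures from $x$,
\[
 T^i_{s,t}(x)=\sum_{k=s}^{t-1}\frac{\Ind\{i_k=i,\,Y_k=x\}}{N_k(x)},\qquad
 \tau^i_{s,t}(x)=\sum_{k=s}^{t-1}\frac{\Ind\{i_k=i,\,Y_k=x\}}{w_k(x)N_k(x)} .
\]
We omit the index $i$ to denote the sum over all walks. In any time interval, the numbers of arrivals at and departures from a vertex differ by at most $m$.

\begin{lemma}\label{lem:conc}
Let $\xi_k$, $k\ge s$, be $\F_{k+1}$-measurable, with $\sum_k\xi_k^2\le\sigma^2$ for an $\F_s$-measurable $\sigma>0$. Then
\[
 \Prb\Big(\sup_t\Big|\sum_{k=s}^{t-1}\big(\xi_k-\E[\xi_k\mid\F_k]\big)\Big|>u\sigma\ \Big|\ \F_s\Big)\le3e^{-u/2}.
\]
\end{lemma}

\begin{proof}
For $\lambda=\pm1/(2\sigma)$, the product $\prod_{s\le k<t}(1+\lambda\xi_k)e^{-\lambda\E[\xi_k\mid\F_k]}$ is a positive supermartingale. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, it is at least $\exp(\lambda\sum_k(\xi_k-\E[\xi_k\mid\F_k])-1/4)$. Apply the maximal inequality.
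\end{proof}

\begin{lemma}\label{lem:clock}
Define $E_{s,t}(x)$ by
\begin{equation}\label{eq:clock}
 U_t(x)=U_s(x)+(1-\alpha)\sum_{y\sim x}T_{s,t}(y)+E_{s,t}(x).
\end{equation}
\begin{enumerate}[(i)]
\item Let $s\le n\le\infty$, $u\ge1$ and $\sigma_n^2=\sum_{0\le j<n}(a+j)^{-2\alpha}$. Given $\F_s$, with probability at least $1-3e^{-u/2}$ we have $|E_{s,t}(x)|\le Cu\sigma_n$ for all finite $t\in[s,n]$.
\item If $L_s(x)=0$ then, given $\F_s$, the probability that for some $t$ both $L_t(x)>0$ and $\sum_{y\sim x}T_{s,t}(y)\le\varepsilon$ is at most $b^\alpha\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_k=\Ind\{Y'_k=x\}/w_k(x)$. Its conditional mean is the $k$-th increment of $\sum_{y\sim x}T_{s,\cdot}(y)$. Moreover $\sum_{s\le k<n}\xi_k^2\le\sigma_n^2$ and $(1-\alpha)\sum_{s\le k<t}\xi_k=U_t(x)-U_s(x)+O(1)$. So (i) follows from Lemma~\ref{lem:conc}.

While $x$ is unvisited, the conditional probability of jumping to $x$ is at most $b^\alpha$ times the same increment, which is $\F_k$-measurable. Summing over the steps after which $\sum_{y\sim x}T_{s,\cdot}(y)$ is still at most $\varepsilon$ gives (ii).
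\end{proof}

For a reversible chain in equilibrium, $\tau(x)$ grows at the same rate for every $x$. The next lemma is a substitute for this fact. Let $B=B(z,r)$ and $\partial B=\{x:|x-z|=r\}$. Give each edge $e=\{x,y\}$ of $B$ the conductance $c_k(e)=w_k(x)w_k(y)$, and let $\rho_k(x,y)$ be the effective resistance in this finite network. We use three standard facts \cite{LP}: the maximum principle, Rayleigh's monotonicity principle, and that a unit current between two vertices carries at most $1$ through any edge.

\begin{lemma}\label{lem:sync}
Fix $i$, a ball $B$, distinct $x,y\in B\setminus\partial B$, and times $s\le n$ with $n\ge2$. Put $\rho=\rho_s(x,y)$. Given $\F_s$, with probability at least $1-3e^{-u/2}$,
\[
 |\tau^i_{s,t}(x)-\tau^i_{s,t}(y)|\le u\sigma+C\rho\big(|B|\log n+L_t(\partial B)\big)\qquad\text{for all }t\in[s,n].
\]
One may always take $\sigma=\rho\sqrt n$. If $\alpha>1/2$, one may instead take $\sigma=C\sqrt{|B|\rho}$.
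\end{lemma}

\begin{proof}
Let $g_k$ be the potential of the unit current between $x$ and $y$ at time $k$. It is determined by $g_k(x)=0$ and
\begin{equation}\label{eq:weak}
 \sum_e c_k(e)\nabla g_k(e)\nabla f(e)=f(y)-f(x)\qquad\text{for all }f:B\to\mathbb R.
\end{equation}
For $k\ge s$ we have $0\le g_k\le\rho_k(x,y)\le\rho$ and $\sum_ec_k(e)\nabla g_k(e)^2\le\rho$. For $s\le k<n$ put
\[
 \xi_k=\Ind\{i_k=i,\ Y_k\in B\setminus\partial B\}\big(g_k(Y_k')-g_k(Y_k)\big).
\]
Taking $f$ in \eqref{eq:weak} to be the indicator of $Y_k$ shows that
\[
 \sum_{k=s}^{t-1}\E[\xi_k\mid\F_k]=\tau^i_{s,t}(x)-\tau^i_{s,t}(y).
\]
Clearly $\sum_k\xi_k^2\le n\rho^2$. Also $\xi_k^2\le\rho/c_k(e)$, where $e$ is the edge crossed at step $k$. At the $j$-th crossing of $e$, both of its endpoints have weight at least a constant times $j$. If $\alpha>1/2$, this gives $\sum_k\xi_k^2\le C|B|\rho$. So Lemma~\ref{lem:conc} applies with either value of $\sigma$, and it remains to bound $\sum_k\xi_k$.

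Differentiate \eqref{eq:weak} with respect to the logarithm of the conductance of one edge $e_0$, and then take for $f$ the unit current potential between $x$ and a vertex $x'$. The derivative of $g(x')$ is found to be $-c(e_0)\nabla f(e_0)\nabla g(e_0)$, which is at most $\rho$ in absolute value. Raising the conductances one at a time, we obtain
\[
 \sum_{k=s}^{n-1}\|g_{k+1}-g_k\|_\infty\le\rho\sum_e\log\frac{c_n(e)}{c_s(e)}\le C\rho|B|\log n .
\]
Extend $g_k$ by zero outside $B$. Then $\xi_k=g_k(W^i_{k+1})-g_k(W^i_k)$, except for at most $2L_t(\partial B)+m$ steps before time $t$, which start or end on $\partial B$. Each exception costs at most $\rho$. Telescoping gives $|\sum_{s\le k<t}\xi_k|\le C\rho(|B|\log n+L_t(\partial B))$.
\end{proof}

We shall often use summation by parts in the following form. If $h_k\geq0$ is monotone in $k$ and all partial sums of $(d_k)$ are at most $M$ in absolute value, then $|\sum_kh_kd_k|\le2M\max_kh_k$.

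\section{Proof of Theorem~\ref{th:main}: Moving planes}

In this section $1/2<\alpha<1$. We prescribe the first $n_0$ steps so as to create a peak of weight at the origin. We then show that, on an event of conditional probability at least $1/2$, three inequalities that hold at time $n_0$ hold forever.

\subsection{Constants and the initial profile}
The constants $G,\eta,R,R_1,Q,n_0$ are chosen in this order.

Take $G\ge\beta$ so large that
\begin{equation}\label{eq:kappa}
 \frac{\kappa^\beta}{1-\alpha}\le\exp\big(G(\sqrt\beta-1)\beta^{j/2}\big),\qquad
 \kappa\le\exp\big(G\beta^{(j-1)/2}\big)
\end{equation}
for $\kappa=2d+1$ and all $j\ge1$. Put $\theta=e^{-2G}$. Splitting the sum at $k=z/\eta$ shows that
\begin{equation}\label{eq:sum}
 8\sum_{k\ge1}\min(z,\eta k)^\alpha k^{-2\alpha}\le C_\alpha\eta^{2\alpha-1}z^{1-\alpha}\qquad(z\ge\eta>0),
\end{equation}
with $C_\alpha$ depending only on $\alpha$. Fix $\eta>0$ such that $C_\alpha\eta^{2\alpha-1}\le\theta/4$ and $24d\eta^{2\alpha-1}<1$. Put $J=\lceil4/\eta\rceil$ and $R=d(J+1)$.

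Let $R_1>R$ be a large integer. Put $\kappa_r=2d+1$ for $r\le R_1$ and $\kappa_r=r^{d+3}$ for $r>R_1$, and
\[
 \theta_r=\exp\big(-G(\beta^{r-R}+\beta^{(r-R)/2})\big),\qquad r\ge R .
\]
The sequence $(\theta_r)$ decreases and $\theta_R=\theta$. For large $R_1$, \eqref{eq:kappa} holds with $\kappa=\kappa_r$ and $j=r-R$ for every $r>R$. Hence
\begin{equation}\label{eq:theta}
 \frac{(\kappa_r\theta_{r-1})^\beta}{1-\alpha}\le\theta_r,\qquad
 \kappa_r\theta_{r-1}\le\exp(-\beta^{r-R})\qquad(r>R).
\end{equation}
Further lower bounds on $R_1$, not involving $Q$ or $n_0$, appear below.

Let $Q$ and $M$ be large integers. For each $x$ with $1\le|x|\le R_1$, take a loop from $0$ to $x$ and back along a geodesic, and repeat it $MQ^{R_1-|x|}$ times. Let $\mathcal A$ be the event that all $m$ walks begin by following the concatenation of these loops, and let $n_0$ be the time at which they finish. Increasing $M$ makes $n_0$ as large as we wish. The probability of $\mathcal A$ has a positive lower bound that is uniform over initial weights in $[a,b]$. On $\mathcal A$ we have $\Ran_{n_0}=B(0,R_1)$ and
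\begin{equation}\label{eq:init}
 X_{n_0}(0)=\frac{1+O(1/Q)}2,\qquad
 X_{n_0}(x)=\frac{1+O(1/Q)}{4d}\,Q^{1-|x|}\quad(1\le|x|\le R_1),
\end{equation}
where the implied constants depend only on $d$ and $R_1$.

Define the nondecreasing sequence
\[
 \HH_n=\sum_x\sum_{y\sim x}\big(w_n(x)w_n(y)-w_0(x)w_0(y)\big).
\]
By \eqref{eq:init} and the inequality $4d(8d)^{-\alpha}\ge1/2$, we can fix $Q$ so that on $\mathcal A$, for large $n_0$,
\begin{equation}\label{eq:init2}
 \HH_{n_0}\ge\frac{n_0^{2\alpha}}3,\qquad
 \min_{|x|\le1}Z_{n_0}(x)\ge\frac{n_0}{5d},\qquad
 \max_{|x|\ge R}Z_{n_0}(x)\le\eta n_0,
\end{equation}
and
\begin{equation}\label{eq:init3}
 2U_{n_0}(x)\le\theta_{R_1}U_{n_0}(y)\qquad\text{whenever }|y|\le R_1\text{ and }|x|>\max(|y|,1).
\end{equation}

Write $T_n=T_{n_0,n}$ and $T^i_n=T^i_{n_0,n}$, and let $B_n=B(0,\lfloor\log n\rfloor)$. Let $\mathcal G$ be the event that $\mathcal A$ occurs and that the following hold for all $n\ge n_0$.
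\begin{enumerate}[(G1)]
\item $|E_{n_0,n}(x)|\le\log n_0$ if $|x|\le R_1$, and $|E_{n_0,n}(x)|\le|x|$ if $|x|>R_1$.
\item $\sum_{y\sim x}T_n(y)\ge|x|^{-d-1}$ for each $x\in\Ran_n$ with $|x|>R_1$.
\item The bound of Lemma~\ref{lem:sync} holds with $B=B_n$, $y=0$, $u=\log^2n$ and $\sigma=C\sqrt{|B|\rho}$, for all $i$, all $s\in[n_0,n]$ and all nonzero $x\in B_n\setminus\partial B_n$.
\end{enumerate}
Since $\sigma_\infty<\infty$, Lemmas~\ref{lem:clock} and~\ref{lem:sync} and a union bound give $\Prb(\mathcal G\mid\mathcal A)\ge1/2$ when $R_1$ and $n_0$ are large.

The rest of the argument is deterministic and takes place on $\mathcal G$. The three inequalities to be propagated are
\begin{equation}\label{eq:hyp}
 \HH_k\ge\tfrac18k^{2\alpha},\qquad
 Z_k(x)\le\eta k\ \text{ for }|x|\ge R,\qquad
 T_k(x)\le\theta U_k(x)\ \text{ for }|x|=R .
\end{equation}
They hold at $k=n_0$. \emph{In Lemmas~\ref{lem:tail}--\ref{lem:refl} we assume \eqref{eq:hyp} for $n_0\le k\le n$, and all times lie in $[n_0,n]$.} At time $t$, the symbol $\tO(f)$ denotes a quantity bounded by $Cf(\log t)^C$. Constants may depend on $G,\eta,R,R_1,Q$, but not on $n_0$, $n$, the time or the vertex. We take $n_0$ large in terms of them.

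\subsection{The weight profile}

\begin{lemma}\label{lem:tail}
If $x\in\Ran_k$ and $|x|>R$, then
\begin{equation}\label{eq:steep}
 U_k(x)\le\exp(-\beta^{|x|-R})\max_{y\sim x}U_k(y).
\end{equation}
In particular, $Z_k(x)\le(k+b)\exp(-\beta^{|x|-R})$ for such $x$, and $\Ran_k\subset B(0,r_k+C)$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $T_k(x)\le\theta_{|x|}U_k(x)$ for all $|x|\ge R$. This is trivial for $k=n_0$, and for $|x|=R$ it is part of \eqref{eq:hyp}. Assume it at time $k$, and let $x\in\Ran_k$ with $r=|x|>R$. We claim that
\begin{equation}\label{eq:steep2}
 U_k(x)\le\kappa_r\theta_{r-1}\max_{y\sim x}U_k(y).
\end{equation}
Put $S=\sum_{y\sim x}T_k(y)$, so that $S\le2d\,\theta_{r-1}\max_{y\sim x}U_k(y)$. If $r\le R_1$, then \eqref{eq:clock} and (G1) give $U_k(x)\le2U_{n_0}(x)+S$. The claim follows by applying \eqref{eq:init3} to a neighbour $y$ closer to the origin. If $r>R_1$, then (G1) and (G2) give
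\[
 U_k(x)\le b^{1-\alpha}+S+r\le\big(1+(b^{1-\alpha}+r)r^{d+1}\big)S\le r^{d+3}S/(2d)
\]
for $R_1$ large, and the claim follows again.

By \eqref{eq:steep2}, $N_l(x)\ge(\kappa_r\theta_{r-1})^{-\beta}Z_l(x)^\alpha$ at each time $l\in[n_0,k]$ at which a walk leaves $x$. At the $j$-th such time, $Z_l(x)\ge j$. So by \eqref{eq:theta},
\[
 T_{k+1}(x)\le(\kappa_r\theta_{r-1})^\beta\sum_{j=1}^{L_k(x)}j^{-\alpha}\le\theta_rU_{k+1}(x).
\]
If $x\notin\Ran_k$, then $T_{k+1}(x)=0$. This completes the induction.

Now \eqref{eq:steep} follows from \eqref{eq:steep2} and \eqref{eq:theta}. The other two assertions follow because $a\le Z_k\le k+b$.
\end{proof}

Let $V_k$ consist of $\Ran_k$ and its neighbours. By Lemma~\ref{lem:tail}, $V_k\subset B_k\setminus\partial B_k$, and in particular $|V_k|=\tO(1)$.

\begin{lemma}\label{lem:core}
We have $\HH_k\le3dk^{2\alpha}$. There are constants $c_0,c_1\in(0,1)$ such that $Z_k(x)\ge c_0k$ for $|x|\le1$ and $Z_k(x)\ge c_1k$ for $|x|\le R_1$. The constant $c_0$ does not depend on $R_1$ or $Q$.
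\end{lemma}

\begin{proof}
Since $\sum_{x\in V_k}Z_k(x)=k+\tO(1)$,
\[
 \HH_k\le2d\sum_{x\in V_k}Z_k(x)^{2\alpha}\le\tfrac52\,dk\max_xZ_k(x)^{2\alpha-1}.
\]
This gives the first assertion. By \eqref{eq:hyp} and the choice of $\eta$, it also gives a vertex $x_*$ with $Z_k(x_*)>\eta k$, and necessarily $|x_*|<R$.

Let $|x|\le R_1$ and $y\sim x$. By \eqref{eq:clock} and (G1),
\[
 U_k(x)\ge(1-\alpha)T_k(y)-\log n_0\ge(1-\alpha)\frac{Z_k(y)-n_0-b-m}{2d(k+b)^\alpha}-\log n_0 .
\]
So if $Z_k(y)\ge\delta k$ and $k\ge2n_0/\delta$, then $Z_k(x)\ge\delta'k$ for large $n_0$, where $\delta'>0$ depends only on $\delta,\alpha,d$. Iterate this along a geodesic starting at $x_*$. At most $R$ steps reach any point of $B(0,1)$, and at most $R+R_1$ steps reach any point of $B(0,R_1)$. This proves each lower bound for $k\ge Kn_0$, where $K$ depends only on $\eta,\alpha,d$ and the number of steps. For $k\le Kn_0$, use $Z_k\ge Z_{n_0}$ together with \eqref{eq:init} and \eqref{eq:init2}.
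\end{proof}

\subsection{Stochastic approximation and the Lyapunov function}

\begin{lemma}\label{lem:ode}
Uniformly in $x\in\Z^d$ and $i$,
\begin{align}
 T^i_t(x)&=\frac1m\sum_{k=n_0}^{t-1}\frac{w_k(x)}{\HH_k}+\tO(1),\label{eq:odeT}\\
 U_t(x)&=U_{n_0}(x)+(1-\alpha)\sum_{k=n_0}^{t-1}\frac1{\HH_k}\sum_{y\sim x}U_k(y)^\beta+\tO(1).\label{eq:odeU}
\end{align}
\end{lemma}

\begin{proof}
We first show that in the network on $B_t$, for $s\le t$,
\begin{equation}\label{eq:res}
 \rho_s(x,0)\le C|B_t|/w_s(x)^2 .
\end{equation}
If $Z_s(x)\le b$, this holds because all conductances are at least $a^{2\alpha}$. Otherwise start at $x$ and move to a heaviest neighbour until $B(0,R)$ is reached. By \eqref{eq:steep} the weights strictly increase along this path. So the path stays in $\Ran_s$, is self-avoiding, and does reach $B(0,R)$. Continue to $0$ along a geodesic. By Lemma~\ref{lem:core}, every weight on the whole path is at least $c_1Z_s(x)/2$, which proves \eqref{eq:res}.

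Put $\Delta_k=\tau^i_{k,k+1}(0)$. Lemma~\ref{lem:core} gives $\sum_k\Delta_k\le C$. We have $L_t(\partial B_t)=0$, so (G3) and \eqref{eq:res} give
\[
 \Big|\tau^i_{s,s'}(x)-\sum_{k=s}^{s'-1}\Delta_k\Big|\le\frac{\tO(1)}{w_s(x)}\qquad(s\le s'\le t,\ x\in B_t\setminus\partial B_t).
\]
Split $[n_0,t)$ into $O(\log t)$ intervals on each of which $w_k(x)$ varies by at most a factor $2$. Summation by parts on each interval yields
\begin{equation}\label{eq:T1}
 T_t^i(x)=\sum_{k=n_0}^{t-1}w_k(x)\Delta_k+\tO(1).
\end{equation}
For the remaining vertices $x$ this holds trivially, since they have not been visited.

Next we identify $\Delta_k$. Let $s\le t\le2s$. Walk $i$ makes $(t-s)/m+O(1)$ steps during $[s,t)$, and this number also equals $\sum_{x\in B_t}\sum_{k=s}^{t-1}N_k(x)T^i_{k,k+1}(x)$. Sum by parts using \eqref{eq:T1}, and note that $\sum_{x\in B_t}w_k(x)N_k(x)=\HH_k+\tO(1)$. The result is
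\[
 \sum_{k=s}^{t-1}\Big(\HH_k\Delta_k-\frac1m\Big)=\tO(s^\alpha).
\]
Sum by parts twice more, with the monotone factors $1/\HH_k\le8s^{-2\alpha}$ and $w_k(x)\le Cs^\alpha$, to get
\[
 \sum_{k=s}^{t-1}w_k(x)\Big(\Delta_k-\frac1{m\HH_k}\Big)=\tO(1).
\]
Adding these estimates over dyadic blocks turns \eqref{eq:T1} into \eqref{eq:odeT}. Finally, \eqref{eq:odeU} follows from \eqref{eq:odeT}, \eqref{eq:clock} and (G1), because $E_{n_0,t}(x)=0$ for $x\notin V_t$.
\end{proof}

\begin{lemma}\label{lem:lyap}
Put $h_k=\HH_k/k^{2\alpha}$. If $s\le t\le s+\lceil s^{(1+\alpha)/2}\rceil$, then
\begin{equation}\label{eq:lyap}
 \log\frac{h_t}{h_s}\ge2\alpha\,\frac{t-s}s\,\|F(X_s)\|_1^2-\tO(s^{\alpha-1}).
\end{equation}
Consequently $h_n\ge1/4$.
\end{lemma}

\begin{proof}
All weights are nondecreasing in time, so
\[
 \HH_t-\HH_s\ge2\sum_{x\in V_s}\big(w_t(x)-w_s(x)\big)N_s(x).
\]
Convexity of $u\mapsto u^\beta$ gives $w_t-w_s\ge\beta Z_s^{2\alpha-1}(U_t-U_s)$. By \eqref{eq:odeU}, $U_t-U_s\ge(1-\alpha)(t-s)N_s/\HH_t-\tO(1)$. Hence
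\begin{equation}\label{eq:lyap2}
 \HH_t-\HH_s\ge\frac{2\alpha(t-s)}{\HH_t}\sum_{x\in V_s}\frac{(w_s(x)N_s(x))^2}{Z_s(x)}-\tO(s^{3\alpha-1}).
\end{equation}

Let $\nu$ and $z$ be the probability vectors on $V_s$ proportional to $w_sN_s$ and to $Z_s$. Their normalising constants are $\HH_s+\tO(1)$ and $s+\tO(1)$. Since $w_s=L_s^\alpha+O(1)$, we have
\[
 |h_s-H(X_s)|+\|\nu-\pi(X_s)\|_1+\|z-X_s\|_1=\tO(s^{-\alpha}).
\]
By the Cauchy--Schwarz inequality, $\sum\nu^2/z=1+\sum(\nu-z)^2/z\ge1+\|\nu-z\|_1^2$. Put $\varepsilon=(t-s)/s$ and $\lambda=\HH_t/\HH_s\ge1$, and multiply \eqref{eq:lyap2} by $\HH_t/\HH_s^2$. As $s^{-\alpha}\le s^{\alpha-1}$, this gives
\[
 \lambda(\lambda-1)\ge2\alpha\varepsilon\big(1+\|F(X_s)\|_1^2\big)-\tO(s^{\alpha-1}).
\]
Because $\varepsilon^2=O(s^{\alpha-1})$, the same lower bound holds for $\log\lambda$. Subtracting $2\alpha\log(t/s)\le2\alpha\varepsilon$ proves \eqref{eq:lyap}.

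Cover $[n_0,n]$ by consecutive blocks, all but the last of the maximal allowed length. There are $O(s^{(1-\alpha)/2})$ blocks in $[s,2s]$, so the errors in \eqref{eq:lyap} add up to at most $Cn_0^{-(1-\alpha)/2}(\log n_0)^C$. Since $h_{n_0}\ge1/3$, we get $h_n\ge1/4$.
\end{proof}

\subsection{Reflections}
Without its error term, \eqref{eq:odeU} preserves the order between a profile and its mirror image in a half-space. Errors could be amplified and eventually reverse that order. The next lemma shows that they do not, because the advantage near the origin grows at a faster polynomial rate than any deficit created far away.

\begin{lemma}\label{lem:refl}
$Z_n(x)\le\eta n/2$ for all $|x|\ge R$.
\end{lemma}

\begin{proof}
Fix $j\in\{1,\dots,J\}$. Let $\bar x$ be the mirror image of $x$ in the hyperplane $\{x_1=j\}$. Put
\[
 \Lambda=\{x:x_1<j\},\qquad K=\Lambda\cap B(0,R_1),\qquad D_k(x)=U_k(x)-U_k(\bar x).
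\]
For $x\in\Lambda$ we have $|\bar x|\ge|x|+2$. Since $D_k$ vanishes on the hyperplane, \eqref{eq:odeU} gives
\begin{equation}\label{eq:D}
 D_t(x)=D_{n_0}(x)+\sum_{k=n_0}^{t-1}\frac1k\sum_{y\sim x,\ y\in\Lambda}q_k(y)D_k(y)+\tO(1),\qquad x\in\Lambda .
\end{equation}
Here $q_k(y)$ is $(1-\alpha)k/\HH_k$ times the difference quotient of $u\mapsto u^\beta$ between $U_k(y)$ and $U_k(\bar y)$, with the derivative used if these are equal. For $\beta>1$, the quotient between $u$ and $u'$ lies between $\max(u,u')^{\beta-1}$ and $\beta\max(u,u')^{\beta-1}$. With $\zeta=\max(Z_k(y),Z_k(\bar y))/k$, it follows that
\begin{equation}\label{eq:q}
 \frac{1-\alpha}{3d}\,\zeta^{2\alpha-1}\le q_k(y)\le8\zeta^{2\alpha-1}.
\end{equation}

Put $\mu=(1-\alpha)c_0^{2\alpha-1}/(6d)$. This number is smaller than $1-\alpha$ and does not depend on $R_1$ or $Q$. We may therefore require of $R_1$ that
\[
 8\big(2\exp(-\beta^{R_1-R})\big)^{2\alpha-1}\le\frac{\mu}{8d}.
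\]
By \eqref{eq:q} and Lemmas~\ref{lem:tail} and~\ref{lem:core}, there is a constant $\varepsilon\in(0,1)$ such that
\[
 q_k\ge2\mu\ \text{ on }\{0,-e_1\},\qquad q_k\ge2\mu\varepsilon\ \text{ on }K,\qquad 0\le q_k\le\frac\mu{8d}\ \text{ on }\Lambda\setminus K .
\]
Define $\varphi(0)=\varphi(-e_1)=1$, and $\varphi(x)=\varepsilon^{|x|}$ elsewhere on $K$. Every $x\in K$ has a neighbour $y\in K$ with $q_k(y)\varphi(y)\ge2\mu\varphi(x)$. Indeed, $0$ and $-e_1$ serve for each other, and for any other $x$ we take a neighbour closer to the origin.

We claim that
\begin{equation}\label{eq:claim}
 D_t\ge\varphi\, t^\mu\ \text{ on }K,\qquad D_t\ge-t^{\mu/2}\ \text{ on }\Lambda\setminus K .
\end{equation}
By \eqref{eq:init} and \eqref{eq:init3}, $D_{n_0}\ge cn_0^{1-\alpha}\ge2n_0^\mu$ on $K$, while $D_{n_0}=O(1)$ on $\Lambda\setminus K$. So \eqref{eq:claim} holds at time $n_0$. Assume it at all times before $t$. In \eqref{eq:D}, the terms with $y\in K$ are nonnegative. Those with $y\notin K$ add up to at least
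\[
 -\frac\mu4\sum_{k=n_0}^{t-1}k^{\mu/2-1}\ge-\tfrac12t^{\mu/2}.
\]
For large $n_0$ this gives $D_t\ge-t^{\mu/2}$ on $\Lambda\setminus K$. For $x\in K$, keep also the term of the neighbour found above:
\[
 D_t(x)\ge2n_0^\mu+2\mu\varphi(x)\sum_{k=n_0}^{t-1}k^{\mu-1}-t^{\mu/2}\ge2\varphi(x)t^\mu-t^{\mu/2}\ge\varphi(x)t^\mu .
\]
This proves \eqref{eq:claim}. The same proof applies in each of the $2d$ coordinate directions.

Now let $|x|\ge R=d(J+1)$, and suppose without loss of generality that $x_1>J$. The images of $x$ in the hyperplanes $\{x_1=j\}$, $1\le j\le J$, are distinct, so one of them has been visited at most $n/J$ times. By \eqref{eq:claim} for that hyperplane,
\[
 U_n(x)\le(b+n/J)^{1-\alpha}+n^{\mu/2}.
\]
Since $1/J\le\eta/4$ and $\mu<1-\alpha$, this gives $Z_n(x)\le\eta n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Work on $\mathcal G$, and assume \eqref{eq:hyp} up to time $n$. For $|x|=R$, \eqref{eq:odeT}, \eqref{eq:sum} and Lemma~\ref{lem:core} give
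\[
 T_n(x)\le8\sum_{k\ge1}\min(Z_n(x),\eta k)^\alpha k^{-2\alpha}+\tO(1)\le\frac\theta4U_n(x)+\tO(1)\le\frac\theta2U_n(x).
\]
Together with Lemmas~\ref{lem:lyap} and~\ref{lem:refl}, this shows that each inequality in \eqref{eq:hyp} holds at time $n$ with a factor $2$ to spare. In one step $\HH$ does not decrease, a weight grows by at most $1$, and $T(x)$ grows by at most $a^{-\alpha}$. So \eqref{eq:hyp} holds at time $n+1$. By induction, Lemmas~\ref{lem:tail}--\ref{lem:refl} hold at all times $n\ge n_0$. Also $\Prb(\mathcal G)\ge\Prb(\mathcal A)/2$, which provides the constant $p$.

The upper bounds in (i) and (ii) follow from Lemma~\ref{lem:tail}. For the lower bounds, put $u_n=U_n/n^{1-\alpha}$. Keep in \eqref{eq:odeU} only one neighbour $y$ and the times $k\ge n/2$. For some $c_2\in(0,1)$ and all $n\ge2n_0$, we get
\[
 u_n(x)\ge2c_2\,u_{\lceil n/2\rceil}(y)^\beta-n^{-(1-\alpha)/2}\qquad(y\sim x).
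\]
Define $\varepsilon_0=c_0^{1-\alpha}$, $t_0=n_0$ and
\[
 \varepsilon_r=c_2\varepsilon_{r-1}^\beta,\qquad t_r=\max\big(2t_{r-1},\varepsilon_r^{-2/(1-\alpha)}\big).
\]
By induction on $r$, $u_n(x)\ge\varepsilon_r$ whenever $|x|=r$ and $n\ge t_r$. For such $x$ and $n$ we have $Z_n(x)\ge n\varepsilon_r^{1/(1-\alpha)}\ge\sqrt n\ge2b$, and hence $X_n(x)\ge\frac12\varepsilon_r^{1/(1-\alpha)}$. Both $1/\varepsilon_r$ and $t_r$ are at most $\exp(C\beta^r)$, where $C$ may now depend on the fixed number $n_0$. This completes (i) and (ii).

By \eqref{eq:odeT}, $T^i_n(x)-T^j_n(x)=\tO(1)$ for all $i,j$. Summation by parts with the factor $N_k(x)$ gives $L^i_n(x)-L^j_n(x)=\tO(n^\alpha)$. As $|\Ran_n|=\tO(1)$, we obtain $\|X_n^i-X_n\|_1\to0$.

Finally, let $s_0=n_0$ and $s_{l+1}=s_l+\lceil s_l^{(1+\alpha)/2}\rceil$. Since $h_k\le3d$, summing \eqref{eq:lyap} gives
\begin{equation}\label{eq:series}
 \sum_l\frac{s_{l+1}-s_l}{s_l}\,\|F(X_{s_l})\|_1^2<\infty .
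\end{equation}
The vectors $X_n$ lie in the set of probability vectors $v$ with $v(x)\le Ce^{-c\beta^{|x|}}$ and $H(v)\ge1/9$. This set is compact in $\ell^1$, and $F$ is continuous on it by dominated convergence. Also $\|X_{n+1}-X_n\|_1\le2/n$. So if $\|F(X_n)\|_1\ge2\delta$, then $\|F(X_k)\|_1\ge\delta$ for $n\le k\le(1+\delta')n$, where $\delta'>0$ does not depend on $n$. By \eqref{eq:series}, this can happen for only finitely many $n$. Hence $\|F(X_n)\|_1\to0$.
\end{proof}

\section{Proofs of Theorems~\ref{th:sub} and~\ref{th:as}}

\subsection{The proof of Theorem~\ref{th:sub}}
The following deterministic lemma is the obstruction to condensation.

\begin{lemma}\label{lem:liouville}
Let $\alpha\le1/2$ and $-\infty\le t_-<0$. There is no family of positive functions $(u_x)_{x\in\Z^d}$ on $(t_-,0]$ such that
\[
 u_x'=(1-\alpha)\sum_{y\sim x}u_y^\beta,\qquad \lim_{t\downarrow t_-}u_x(t)=0,\qquad \sum_xu_x(0)^{1/(1-\alpha)}<\infty .
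\]
\end{lemma}

\begin{proof}
Suppose first that $\beta<1$, and fix $t_1\in(t_-,0)$. For $x\sim y$, the positive function $f=\min(u_x,u_y)$ satisfies $f'\ge(1-\alpha)f^\beta$ almost everywhere. Hence $u_x(0)^{1-\beta}\ge(1-\beta)(1-\alpha)|t_1|$ for every $x$, which contradicts summability.

If $\beta=1$, the equation reads $u'=Au$, where $A$ is half the adjacency operator. Since $0\le u(t)\le u(0)\in\ell^2$, we have $u(t)=e^{tA}u(0)$. The operators $e^{tA}$ are invertible, so $t_-=-\infty$. In Fourier variables, $A$ is multiplication by $\sum_j\cos\omega_j$. So the diagonal entries of $e^{tA}$ all equal $e^{(d-o(1))t}$ as $t\to\infty$. Positivity gives $u_x(0)\ge e^{tA}(x,x)u_x(-t)$, and therefore
\[
 \|e^{-tA}u(0)\|_2\le e^{-(d-o(1))t}.
\]
By Plancherel's theorem, the Fourier transform of $u(0)$ vanishes almost everywhere on $\{\sum_j\cos\omega_j<d\}$. So $u(0)=0$, a contradiction.
\end{proof}

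\begin{proof}[Proof of Theorem~\ref{th:sub}]
Apply Lemmas~\ref{lem:clock} and~\ref{lem:sync} with $u=\log^2n$. In the latter take $\sigma=\rho\sqrt n$ and all balls $B(x,r)$ with $|x|\le2n$ and $2\le r\le\log n$. For each $x$, one of these balls has $L_n(\partial B)\le Cn/\log n$. For $y\sim x$ we have $\rho_s(x,y)\le1/(w_s(x)w_s(y))$. By the Borel--Cantelli lemma, almost surely for large $n$,
\begin{equation}\label{eq:subest}
 E_{0,t}(x)=o(n^{1-\alpha}),\qquad
 |\tau_{s,t}(x)-\tau_{s,t}(y)|\le\frac{Cn}{w_s(x)w_s(y)\log n},
\end{equation}
uniformly in $|x|\le2n$, $y\sim x$ and $s\le t\le n$.

Fix such a trajectory, and suppose that $X_n(x_n)\ge\delta>0$ along a subsequence. Along a further subsequence, $Z_{\lfloor ns\rfloor}(x_n+x)/n$ converges uniformly in $s\in[0,1]$, for every $x$, to a nondecreasing Lipschitz function $z_x(s)$. We have $z_x(0)=0$, $z_0(1)\ge\delta$ and $\sum_xz_x(1)\le1$.

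Since $T_{0,t}(y)\ge(L_t(y)-m)/(2d(n+b)^\alpha)$, equations \eqref{eq:clock} and \eqref{eq:subest} give
\[
 z_x(s)^{1-\alpha}\ge\frac{1-\alpha}{2d}\,z_y(s)\qquad(y\sim x).
\]
So there is $s_0<1$ such that each $z_x$ is positive exactly on $(s_0,1]$. For $s>s_0$, convergence of Riemann--Stieltjes sums gives
\[
 n^{2\alpha-1}\tau_{\lfloor ns\rfloor,n}(x_n+x)\longrightarrow\int_s^1\frac{dz_x}{z_x^\alpha\sum_{y\sim x}z_y^\alpha}.
\]
By \eqref{eq:subest}, the limit does not depend on $x$. Call it $-t(s)$. The function $t(s)$ is continuous and nondecreasing, and
\[
 d(z_x^{1-\alpha})=(1-\alpha)\sum_{y\sim x}z_y^\alpha\,dt(s).
\]
In particular $z_x$ is constant wherever $t(s)$ is, so $u_x(t(s))=z_x(s)^{1-\alpha}$ defines a family of functions. With $t_-=\lim_{s\downarrow s_0}t(s)$, this family contradicts Lemma~\ref{lem:liouville}.
\end{proof}

\subsection{The proof of Theorem~\ref{th:as}}
Here $m=1$, so $Y_k$ is the position of the walk. Whenever the walk reaches an unvisited ball, Theorem~\ref{th:main} gives it a chance to stay there until time $n$. It can reach many such balls only if large weights pull it back each time, and these weights take time to build.

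\begin{proof}[Proof of Theorem~\ref{th:as}]
It suffices to let $n$ run through the powers of $2$. By Theorem~\ref{th:main} for initial weights in $[a,b+1]$, there are $p>0$ and an integer $\ell=r_n+O(1)$, $\ell\geq r_n$, such that any walk with such weights stays within distance $\ell-1$ of its starting point for $n$ steps with probability at least $p$. Put $v=|B(0,\ell)|$.

Call $k\le n$ an \emph{entry time} if it is the hitting time of a ball $B(z,\ell)$ with $|z|>\ell$, and choose one such $z$ by a fixed rule. Let $I$ be the set of entry times. Each of them is the first visit to its vertex, and $|\Ran_n|\le v(|I|+1)$.

At an entry time $k$, the ball has been visited only at $Y_k$. The walk next follows a given geodesic to $z$ with probability at least $c^\ell/N_k(Y_k)$. All weights in the ball then lie in $[a,b+1]$, and steps from $B(z,\ell-1)$ depend on no other weights. So, given $\F_k$, the walk stays in $B(z,\ell)$ until time $n$ with probability at least $pc^\ell/N_k(Y_k)$. This can occur for at most $v$ entry times, since after the first of them all entry times are first visits to vertices of one ball. Therefore $\E\sum_{k\in I}1/N_k(Y_k)\le v/(pc^\ell)\le(\log n)^C$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
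\begin{equation}\label{eq:hazard}
 \sum_{k\in I}\frac1{N_k(Y_k)}\le n^{o(1)}.
\end{equation}

By Lemma~\ref{lem:clock}, almost surely for large $n$ we have $|E_{0,k}(x)|\le\log^2n$ for all $k\le n$ and $|x|\le2n$. Let $x\sim y$, and let $y'$ be a heaviest neighbour of $y$ at time $k$. Since $T_{0,k}(y)\ge(L_k(y)-1)/N_k(y)$, equation \eqref{eq:clock} gives
\begin{equation}\label{eq:convex}
 Z_k(y)\le(\log n)^3Z_k(x)^{1-\alpha}Z_k(y')^\alpha .
\end{equation}
Fix $k\in I$. Put $x_0=Y_k$, let $x_{j+1}$ be a heaviest neighbour of $x_j$, and write $\lambda_j=\log Z_k(x_j)$. Then $\lambda_0=O(1)$ and $\alpha\lambda_1=\log N_k(Y_k)+O(1)$. By \eqref{eq:convex}, the quantity $\alpha\lambda_{j+1}-(1-\alpha)\lambda_j$ decreases by at most $3\log\log n$ when $j$ increases by one. So for $j<\ell$,
\[
 \lambda_{j+1}-\lambda_*\ge\frac{\lambda_j-\lambda_*}\beta,\qquad\text{where }
 \lambda_*=\frac{\log N_k(Y_k)-C(\log\log n)^2}{2\alpha-1}.
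\]
As $\beta^\ell\ge\log n$ and $\lambda_*\le C\log n$, we get $\lambda_\ell\ge\lambda_*-C$. Thus
\[
 N_k(Y_k)^{1/(2\alpha-1)}\le n^{o(1)}\max_{x\in B(Y_k,\ell)}Z_n(x).
\]
The vertices $Y_k$, $k\in I$, are distinct, so each vertex lies in at most $v$ of these balls. Hence $\sum_{k\in I}N_k(Y_k)^{1/(2\alpha-1)}\le n^{1+o(1)}$. H\"older's inequality and \eqref{eq:hazard} now give
\[
 |I|\le\Big(\sum_{k\in I}\frac1{N_k(Y_k)}\Big)^{\frac1{2\alpha}}
 \Big(\sum_{k\in I}N_k(Y_k)^{\frac1{2\alpha-1}}\Big)^{1-\frac1{2\alpha}}\le n^{1-\frac1{2\alpha}+o(1)}.
\]
Since $|\Ran_n|\le v(|I|+1)$ and $v=n^{o(1)}$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGK} G. Amir, I. Benjamini, O. Gurel-Gurevich and G. Kozma, Random walk in changing environment, \emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{BSS14} A.-L. Basdevant, B. Schapira and A. Singh, Localization of a vertex reinforced random walk on $\Z$ with sub-linear weight, \emph{Probab. Theory Related Fields} 159 (2014).

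\bibitem{B97} M. Bena\"im, Vertex-reinforced random walks and a conjecture of Pemantle, \emph{Ann. Probab.} 25 (1997).

\bibitem{BRS13} M. Bena\"im, O. Raimond and B. Schapira, Strongly vertex-reinforced-random-walk on a complete graph, \emph{ALEA} 10 (2013).

\bibitem{BT11} M. Bena\"im and P. Tarr\`es, Dynamics of vertex-reinforced random walks, \emph{Ann. Probab.} 39 (2011).

\bibitem{CK14} J. Chen and G. Kozma, Vertex-reinforced random walk on $\Z$ with sub-square-root weights is recurrent, \emph{C. R. Math. Acad. Sci. Paris} 352 (2014).

\bibitem{CT17} C. Cotar and D. Thacker, Edge- and vertex-reinforced random walks with super-linear reinforcement on infinite graphs, \emph{Ann. Probab.} 45 (2017).

\bibitem{FP11} J. F\"oldes and P. Pol\'a\v cik, Convergence to a steady state for asymptotically autonomous semilinear heat equations on $\mathbb R^N$, \emph{J. Differential Equations} 251 (2011).

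\bibitem{FM85} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985).

\bibitem{KJ26} B. A. Koo and E. Ju, Occupation-condensation transition of a sublinearly vertex-reinforced random walk on regular tree, arXiv:2607.16971 (2026).

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{P92} R. Pemantle, Vertex-reinforced random walk, \emph{Probab. Theory Related Fields} 92 (1992).

\bibitem{PV99} R. Pemantle and S. Volkov, Vertex-reinforced random walk on $\Z$ has finite range, \emph{Ann. Probab.} 27 (1999).

\bibitem{PPR} B. Pires, F. P. A. Prado and R. A. Rosales, Vertex reinforced random walks with exponential interaction on complete graphs, arXiv:2012.14598 (2020).

\bibitem{PR25} F. P. A. Prado and R. A. Rosales, Interacting vertex reinforced random walks on complete sub-graphs, arXiv:2508.15992 (2025).

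\bibitem{PR26} F. P. A. Prado and R. A. Rosales, The Clark--Kushner condition for interacting reinforced random walks on finite graphs, arXiv:2606.05377 (2026).

\bibitem{Sch12} B. Schapira, A 0--1 law for vertex-reinforced random walks on $\Z$ with weight of order $k^\alpha$, $\alpha<1/2$, \emph{Electron. Commun. Probab.} 17 (2012).

\bibitem{S14} A. Singh, Recurrence for vertex-reinforced random walks on $\Z$ with weak reinforcements, \emph{Electron. Commun. Probab.} 19 (2014).

\bibitem{T04} P. Tarr\`es, Vertex-reinforced random walk on $\Z$ eventually gets stuck on five points, \emph{Ann. Probab.} 32 (2004).

\bibitem{V01} S. Volkov, Vertex-reinforced random walk on arbitrary graphs, \emph{Ann. Probab.} 29 (2001).

\bibitem{V06} S. Volkov, Phase transition in vertex-reinforced random walks on $\Z$ with non-linear reinforcement, \emph{J. Theoret. Probab.} 19 (2006).

\end{thebibliography}

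\end{document}
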